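# The Complex Hyperbolic Geometry of Reciprocal Quartic Threefolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Allcock, Carlson and Toledo [2] proved that the moduli space of cubic surfaces, compactified by geometric invariant theory (GIT), is the Satake compactification of $PU(4,1,\mathcal E)\backslash\mathbb CH^4$, where $\mathcal E$ is the ring of Eisenstein integers. We show that their isomorphism is the restriction to a divisor of an isomorphism of the same kind in dimension five. The group becomes $PU(5,1,\mathcal E)$, and the cubic surfaces are replaced by quartic threefolds satisfying an elementary algebraic condition.

The fourth derivatives of a quartic form $Q$ in five variables make up a symmetric $15\times15$ matrix, its catalecticant. Call $Q$ *reciprocal* if this matrix has an inverse which is the catalecticant of a quartic in the dual variables. We prove three things.

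First, exactly one irreducible family of reciprocal quartics degenerates to all the forms $x_5F+\operatorname{Hess}F$, where $F$ is a cubic in four variables. The GIT compactification of its moduli space is isomorphic to the Satake compactification of $PU(5,1,\mathcal E)\backslash\mathbb CH^5$. The divisor on which the catalecticant degenerates is the moduli space of cubic surfaces, and there the isomorphism is that of [2].

Second, the smooth threefolds of the family correspond exactly to the complement of the mirrors of the group.

Third, in both dimensions the hypersurface belonging to a point of the ball is a Taylor coefficient of one explicit power series. In dimension four this exhibits the universal cubic surface as an automorphic form, as proposed in the introduction of [2].

The theorem of [2] has been extended before in other directions. Cubic threefolds are uniformized by a 10-ball [3], [19], but there the GIT and Satake compactifications differ. An open subset of our five-dimensional quotient is known to parametrize K3 surfaces with an automorphism of order three [5], [20]. Engel [15] has recently outlined a birational period map from a family of Calabi–Yau threefolds to $PU(12,1,\mathcal E)\backslash\mathbb CH^{12}$. The period map for marked cubic surfaces was inverted by scalar automorphic forms in [4] and [21]. The form $\chi_4$ below is due to Borcherds [8], and the ring of automorphic forms in dimension four is described in [23].

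We borrow several ideas. The tangent cone of the theta divisor is used as in Beauville [7]. Evaluating classical invariants on a vector-valued automorphic form is the method of [11]. Inverses of catalecticants are studied by Dolgachev [13], and the congruence behind the calculations of §7 is Glynn's [17].

Our proof uses the main theorem of [2]. We do not classify the other components of the reciprocal locus. Also, the map is constructed from the ball to the moduli space, and we give no description of its inverse by integrals on the quartic.

## 2. Moduli of reciprocal quartics

This section contains the definitions and the precise statements.

(2.1) Let $\Lambda_n$ be the $\mathcal E$-lattice with basis $e_0,\dots,e_n$ and hermitian form
$$h(v,w)=-v_0\bar w_0+v_1\bar w_1+\dots+v_n\bar w_n .$$
Put $\Gamma_n=\operatorname{Aut}\Lambda_n$ and $V=\Lambda_n\otimes_{\mathcal E}\mathbb C$, and let $V^-$ be the cone of negative vectors. We identify $\mathbb CH^n$ with the unit ball by $v=(1,z)$.

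Lattice vectors of norm 1 and 2 are *short* and *long roots*. Their orthogonal complements are *short* and *long mirrors*, with unions $\mathcal H$ and $\mathcal H'$. Distinct short mirrors which meet are orthogonal, since their roots span a definite lattice. An indefinite unimodular $\mathcal E$-lattice is determined by its signature [1, Theorem 7.1]. Hence $\Gamma_n$ is transitive on short roots, and every point is equivalent to one in *standard position*, meaning that all short mirrors through it are coordinate hyperplanes.

An automorphic form of weight $k$ is a $\Gamma_n$-invariant holomorphic function on $V^-$, homogeneous of degree $-k$. Let $R_n$ be the ring of these forms; only weights divisible by 6 occur. By [6], $X_n=\operatorname{Proj}R_n$ is the Satake compactification of $P\Gamma_n\backslash\mathbb CH^n$, and $\Gamma_n\backslash V^-$ is open in $\operatorname{Spec}R_n$.

(2.2) Let $\mathcal I$ be the ring of $SL_4$-invariants of cubic forms whose degree is divisible by 8. It is a polynomial ring on generators of degrees $8,16,24,32,40$ [14, §9.4.5], and $M=\operatorname{Proj}\mathcal I$ is the GIT moduli space of cubic surfaces.

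By [2, Theorem 3.17], the period map is an isomorphism $M\to X_4$. It carries the stable surfaces onto $P\Gamma_4\backslash\mathbb CH^4$, and the smooth ones onto $P\Gamma_4\backslash(\mathbb CH^4-\mathcal H)$. By [2, Theorem 2.14], $\Gamma_4$ is generated by $-1$ and the reflections of order six in short roots.

(2.3) Let $W=\mathbb C^5$. We regard $S^2W$ as the space of second order differential operators, dual to the space of quadratic forms. The *catalecticant* of a quartic form $Q$ is the map $C_Q:\xi\mapsto\xi Q$ from operators to quadrics. Its determinant $\operatorname{cat}Q$ is an invariant of degree 15.

If $\operatorname{cat}Q\ne0$, then $C_Q^{-1}$ is a symmetric bilinear form on quadrics, that is, an element of
$$S^2(S^2W)=S^4W\oplus S_{2,2}W .$$
Let $K$ be the projection to the second summand. We call $Q$ *reciprocal* if $K(C_Q^{-1})=0$, or equivalently if $C_Q^{-1}(p,p')$ is a linear function of the product $pp'$. Let $\mathcal Z$ be the closure of the set of reciprocal forms.

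**(2.4) Lemma.** *Every reciprocal form is stable.*

**Proof:** In tensor notation, there is a totally symmetric $Q^{ijkl}$ with $Q_{ijkl}Q^{klmn}=\delta_i^m\delta_j^n+\delta_i^n\delta_j^m$. Suppose $A\in\mathfrak{gl}(W)$ annihilates $Q$. Contracting the equation $AQ=0$ with $Q^{ijkl}$ in three indices gives $9A+3\operatorname{tr}(A)\,\mathrm{id}=0$, so $A=0$. Thus reciprocal forms have finite stabilizers. The closure of the $SL(W)$-orbit of $Q$ lies in a level set of $\operatorname{cat}$, so it consists of reciprocal forms. It therefore contains no smaller orbit. ∎

(2.5) Let $\sigma$ be the Weierstrass sigma function of the lattice $\mathcal E$, and put $\kappa=2\pi/\sqrt3$. Then $\sigma(t)=t-g_3t^7/840+\cdots$, where $g_3\neq0$ and all exponents are $\equiv1\bmod 6$. Moreover
$$\sigma(t+a)=(-1)^{|a|^2}e^{\kappa\bar a(t+a/2)}\sigma(t)\qquad(a\in\mathcal E).$$
Let $\Pi_m$ be the part of degree $m$ of $\Pi(z)=\sigma(z_1)\cdots\sigma(z_n)$. Define
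$$\Phi_n(z)=\sum_{k\ge0}s_k\,\Pi_{n+6k}(z),\qquad s_k=\kappa^{-6k-1}\sigma^{(6k+1)}(0).$$
We will see that this series converges on the ball. Our hypersurfaces in $\mathbb P^{n-1}$ are given by
$$Q_z(x)=\text{the part of degree } n-1 \text{ in } x \text{ of } \Phi_n(z+x).$$

Along $\mathcal H$ a rescaling is needed. Take a point in standard position, lying on the mirrors $z_i=0$ for $i\in E$. Let $g$ be the diagonal matrix with entries $z_i$ for $i\in E$ and 1 otherwise. Near this point put
$$\tilde Q_z(x)=(\det g)^{-1}Q_z(gx).$$
Now $\Phi_n$ is $z_1\cdots z_n$ times a series in the $z_i^6$. Hence, for $i\in E$, the form $\tilde Q_z$ is holomorphic in $z_i^6$ and has degree at most one in $x_i$ when $z_i=0$. At points off $\mathcal H$ we have $E=\emptyset$ and $\tilde Q_z=Q_z$.

**(2.6) Theorem.** *Let $n=4$. For every $z$ in standard position, $\tilde Q_z$ defines the stable cubic surface with period point $z$.*

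Our main theorem is the following.

**(2.7) Theorem.** *Exactly one irreducible component $\mathcal Y$ of $\mathcal Z$ contains all the forms $x_5F+\operatorname{Hess}F$, with $F$ a cubic in $x_1,\dots,x_4$. Let $N$ be its image in the GIT moduli space of quartic threefolds.*

1. *For $n=5$, the map $z\mapsto\tilde Q_z$ induces an isomorphism $X_5\to N$.*
2. *This isomorphism identifies $P\Gamma_5\backslash(\mathbb CH^5-\mathcal H)$ with the set of projective equivalence classes of reciprocal forms in $\mathcal Y$.*
3. *The map $F\mapsto x_5F+\operatorname{Hess}F$ identifies $M$ with the divisor $\operatorname{cat}=0$ of $N$. The restriction of $N\cong X_5$ to this divisor is the period map $M\to X_4\subset X_5$.*
4. *The ring of invariants of $\mathcal Y$ is isomorphic to $R_5$. It is freely generated by $\operatorname{cat}$ and the invariants $J_1,\dots,J_5$ of (7.1). Thus $N\cong\mathbb P(1,2,3,3,4,5)$.*

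**(2.8) Theorem.** *The smooth quartic threefolds of $\mathcal Y$ correspond exactly to the points of $P\Gamma_5\backslash(\mathbb CH^5-\mathcal H-\mathcal H')$.*

(2.9) The proofs run as follows. In §3 we recognize $Q_z$ as a coefficient of a theta function, which gives its transformation law. Theorem 2.6 follows in §4. In §5 we prove that the quartics $Q_z$ are reciprocal. The next two sections are algebraic: §6 determines the limits of reciprocal quartics along a mirror, and §7 computes their invariants. Theorems 2.7 and 2.8 are deduced in §8 and §9.

## 3. The theta function of an Eisenstein lattice

(3.1) Consider holomorphic functions $\Theta(v;w,y)$ on $V^-\times V\times\mathbb C$ such that, for all $\lambda\in\Lambda_n$, $t\in\mathbb C$ and $0\le i\le n$,
$$\begin{aligned}
&\text{(a)}\quad \Theta(v;w+\lambda,\,y-h(v,\lambda))=(-1)^{h(\lambda,\lambda)}e^{\kappa h(w+\lambda/2,\lambda)}\,\Theta(v;w,y),\\
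&\text{(b)}\quad \Theta(v;w+tv,y)=e^{-\kappa ty}\,\Theta(v;w,y),\\
&\text{(c)}\quad \kappa\,\partial\Theta/\partial v_i=\partial^2\Theta/\partial w_i\partial y .
\end{aligned}$$
Put $\vartheta(z;x,y)=\Theta((1,z);(0,x),y)$. Writing vectors as $\lambda=(\lambda_0,\lambda')$, define a real-linear isomorphism $V\to\mathbb C^n\oplus\mathbb C$ by
$$\pi_z\lambda=(\lambda'-\lambda_0z,\ \bar\lambda_0-z\cdot\bar\lambda'),$$
and let $A_z=\mathbb C^{n+1}/\pi_z\Lambda_n$.

**(3.2) Lemma.** *The solutions of (a)–(c) form a line, spanned by a solution with*
$$\vartheta(z;x,y)=\sum_{m\ge0}\frac{(z\cdot\partial_x)^m\Pi(x)\ \sigma^{(m)}(y)}{m!\,\kappa^m}. \tag{3.2.1}$$
*For fixed $z$ this is a theta function for a principal polarization of $A_z$, whose Riemann form is $\pm\frac2{\sqrt3}\operatorname{Im}h$.*

**Proof:** Conditions (b) and (c) give $(\sum v_i\partial_{v_i}+y\partial_y+1)\Theta=0$, that is,
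$$\Theta(tv;w,ty)=t^{-1}\Theta(v;w,y). \tag{3.2.2}$$
Hence, with $z=v'/v_0$,
$$\Theta(v;w,y)=v_0^{-1}e^{-\kappa w_0y/v_0}\,\vartheta(z;\,w'-w_0z,\,y/v_0).$$
Conversely, any function of this shape satisfies (b) and (3.2.2), so (c) for $i=0$ follows from (c) for $i\ge1$. Put $u=(x,y)$ and $\ell_\lambda(u)=\kappa(\bar\lambda'\cdot x+\lambda_0y)$. Substitution turns (a) and (c) into
$$\vartheta(z;u+\pi_z\lambda)=(-1)^{h(\lambda,\lambda)}e^{\ell_\lambda(u+\pi_z\lambda/2)}\vartheta(z;u), \tag{3.2.3}$$
$$(\kappa\partial_{z_i}-\partial_{x_i}\partial_y)\vartheta=0\qquad(1\le i\le n). \tag{3.2.4}$$

For $z=0$, equation (3.2.3) is the functional equation of $\Pi(x)\sigma(y)$. The quantity
$$\ell_\lambda(\pi_z\mu)-\ell_\mu(\pi_z\lambda)=\kappa\,(h(\mu,\lambda)-h(\lambda,\mu))$$
is independent of $z$. So for every $z$ the multipliers in (3.2.3) define a line bundle on $A_z$, with the same unimodular Chern class. Since the ball is connected, this class is positive for all $z$.

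The solutions of (3.2.3) therefore form a holomorphic line bundle over the ball. The operators in (3.2.4) commute with each other, and differentiation shows that they preserve (3.2.3). They thus define a flat connection on this line bundle. Its flat section with initial value $\Pi(x)\sigma(y)$ has the expansion (3.2.1). ∎

(3.3) The conditions (a)–(c) are $\Gamma_n$-invariant. Hence there is a character $\epsilon_n$ with
$$\Theta(\gamma v;\gamma w,y)=\epsilon_n(\gamma)\,\Theta(v;w,y).$$
Let $Q_v$ be the part of degree $n-1$ in $w$ of $\Theta(v;w,0)$. By (b) it is a form on $V/\mathbb Cv$, and
$$Q_{tv}=t^{-1}Q_v,\qquad Q_{\gamma v}(\gamma w)=\epsilon_n(\gamma)Q_v(w).$$
By (3.2.1), $Q_{(1,z)}$ is the form $Q_z$ of (2.5). In particular the derivatives of order $n-1$ of $\Phi_n$ converge on the ball, and so does $\Phi_n$.

From now on $n$ is 4 or 5. Put $\chi_n(v)=\kappa^{n-7}\partial_y^{7-n}\Theta(v;0,0)$. This function has weight $8-n$ and character $\epsilon_n$, and
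$$\chi_n(1,z)=\sum_{k\ge0}s_{k+1}\Pi_{n+6k}(z)=s_1z_1\cdots z_n+\cdots .$$
Since $s_1\ne0$, it vanishes to order exactly one along every short mirror. The series also give
$$\chi_5=z_5\chi_4+O(z_5^7),\qquad \Phi_5=z_5\Phi_4+O(z_5^7). \tag{3.3.1}$$

**(3.4) Proposition.** *For $n=4,5$, the function $\chi_n$ vanishes only on $\mathcal H$, and $\epsilon_n^2=\det^2$.*

The proof is given in (4.1) and (5.2).

(3.5) Grant (3.4) for a given $n$. Let $I$ be an $SL_n$-invariant of degree $nk$ of forms of degree $n-1$, with $k$ even if $n=4$. Evaluate $I$ on $Q_v$ using the volume form $\det(v,\cdot)$ on $V/\mathbb Cv$, and put
$$\hat I(v)=I(Q_v)/\chi_n(v)^k .$$
This function has weight $nk+(n-1)k-(8-n)k=(3n-9)k$. Its character is $(\epsilon_n/\det)^{(n-1)k}=1$. Near a point in standard position,
$$\hat I(1,z)=(\det g/\chi_n)^k\,I(\tilde Q_z), \tag{3.5.1}$$
and $\det g/\chi_n$ is a holomorphic unit. Thus $I\mapsto\hat I$ is a ring homomorphism into $R_n$. Invariants of cubics of degree $8j$, and invariants of quartics of degree $5j$, go to forms of weight $6j$.

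## 4. The universal cubic surface

(4.1) **Proof of Proposition 3.4 for $n=4$.** Let $z\notin\mathcal H$ be the period point of the smooth surface $S$, and let $T$ be the triple cover of $\mathbb P^3$ branched along $S$. By the definition of the period map in [2], one eigenspace of the deck group in $H^3(T,\mathbb C)$ is identified with $V$. Under this identification $H^3(T,\mathbb Z)$ projects onto $\Lambda_4$, the part of type $(2,1)$ is the line $\mathbb Cv$ with $v=(1,z)$, and the cup product is $\pm\frac2{\sqrt3}\operatorname{Im}h$.

The eigenspaces in $H^3/H^{2,1}$ are then $V/\mathbb Cv$ and, by the cup product, the dual of $\mathbb Cv$. The lattice maps to their sum by $\pi_z$. So $A_z$ is the polarized intermediate Jacobian of $T$.

The theta divisor of this abelian variety has exactly one singular point. It is a triple point, and its projectivized tangent cone is canonically isomorphic to $T$ (see [7] and [10, §12]). Every monomial of bidegree $(a,b)$ in $(x,y)$ occurring in (3.2.1) has $a-b\equiv3\bmod 6$. Hence the singular point is the origin, and $T$ has the equation
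$$Q_z(x)+\tfrac16\kappa^3\chi_4(1,z)\,y^3=0 .$$
As $T$ is smooth, $\chi_4(1,z)\neq0$. The hyperplane $y=0$ is the four-dimensional eigenspace of the deck group, so $Q_z$ defines $S$.

The series for $\chi_4$ shows that $\epsilon_4=\det$ on reflections in short roots. Together with $-1$ these generate $\Gamma_4$, so $\epsilon_4^2=\det^2$. ∎

**(4.2) Lemma.** *The forms $\hat I$, for $I\in\mathcal I$ of positive degree, have no common zero on $X_4$. They define the inverse of the period map, and $I\mapsto\hat I$ is an isomorphism $\mathcal I\to R_4$.*

**Proof:** By (4.1) they define the inverse of the period map away from $\mathcal H$ and the cusp. Given $p\in X_4$, choose $I$ not vanishing at the corresponding point of $M$. Every weight zero ratio $(\hat I')^a/\hat I^b$ is then regular near $p$. So near $p$ the common zero locus is the zero set of $\hat I$, and it is therefore a divisor or empty.

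The only possible divisor is the closure of the image of $\mathcal H$, which is irreducible. But $\tilde Q_0=s_0\sum_{i<j<k} x_ix_jx_k$ is Cayley's four-nodal cubic, which is stable. So by (3.5.1) the locus is empty.

It follows that $R_4$ is finite over $\mathcal I$. The two rings have the same fraction field, because $X_4\cong M$ and $\mathcal I$ supplies a form of weight 6. Since $\mathcal I$ is normal, they are equal. ∎

(4.3) **Proof of Theorem 2.6.** By (3.5.1) and (4.2), $\tilde Q_z$ is semistable, and its image in $M$ is that of the stable surface with period point $z$. The fibre of the GIT quotient over a stable point is a single orbit. ∎

## 5. The catalecticant and the hyperplane configuration

In this section $n=5$ and $\chi=\chi_5$.

**(5.1) Lemma.** *The zero set of $\chi$ in $\mathbb CH^5$ is connected.*

**Proof:** Take a neat subgroup $\Gamma'\subset\Gamma_5$ of finite index, and embed the Satake compactification of $\Gamma'\backslash\mathbb CH^5$ by automorphic forms. A general linear section $\Sigma$ of dimension two misses the cusps. It is a smooth projective surface, and $\pi_1(\Sigma)\to\Gamma'$ is onto [16, Theorem 1.1].

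On $\Sigma$, the function $\chi$ is a section of an ample line bundle twisted by a flat one. Its zero set $D$ therefore supports an ample divisor. By the Lefschetz theorem [18, §3.1], $D$ is connected and $\pi_1(D)\to\pi_1(\Sigma)$ is onto. So the preimage of $D$ in the ball is connected.

Every irreducible component of the zero set of $\chi$ meets this preimage. Indeed, the closure of its image is a projective fourfold, by the theorems of Remmert–Stein and Chow, and so it meets $\Sigma$. ∎

(5.2) **Proof of Proposition 3.4 for $n=5$.** Consider a point in standard position on the mirror $z_5=0$. By (3.3.1) and the case $n=4$, the function $\chi/\det g$ does not vanish there. So any further components of the zero set of $\chi$ are disjoint from $\mathcal H$. By (5.1) there are none, and $\mathcal H$ is connected.

Two short mirrors which meet can be taken to be $z_1=0$ and $z_2=0$, so they are exchanged by an element preserving a third one. By connectedness, the subgroup generated by the stabilizers of the short mirrors is transitive on these mirrors. It is therefore all of $\Gamma_5$. On the stabilizer $\Gamma_4\times\mu_6$ of $z_5=0$, formula (3.3.1) gives $\epsilon_5(\gamma,\zeta)=\zeta\,\epsilon_4(\gamma)$. Hence $\epsilon_5^2=\det^2$. ∎

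An element of $R_5$ vanishing on one short mirror vanishes to order at least six on all of them, by invariance under reflections. Thus
$$\ker(R_5\to R_4)=\chi^6R_5. \tag{5.2.1}$$

**(5.3) Lemma.** *$\widehat{\operatorname{cat}}$ is a nonzero constant multiple of $\chi^6$.*

**Proof:** On the mirror $z_5=0$ we have $\partial_5^2\tilde Q_z=0$, so $\chi^6$ divides $\widehat{\operatorname{cat}}$. Both have weight 18. It remains to show that $\widehat{\operatorname{cat}}\neq0$.

Near $z=0$ put $t_i=z_i^6$. Then $\tilde Q_z$ is the quartic part of
$$\prod_i(1+x_i)\cdot\Big(s_0+b\sum_i t_i(1+x_i)^6+O(|t|^2)\Big),\qquad b=-s_1g_3/840\ne0 .$$
In the catalecticant, the row and the column of $\partial_i^2$ are divisible by $t_i$. Divide each such row by $t_i$ and then set $t=0$. The result is block triangular. One diagonal block is $840b$ times the identity. The other, indexed by the $\partial_i\partial_j$ with $i\neq j$, is $s_0$ times the adjacency matrix of the Petersen graph, whose eigenvalues are $3,1,-2$. ∎

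(5.4) Near a general point of the mirror $z_5=0$ put $t=z_5^6$. Separating $\partial_5^2$ from the other basis vectors, we can write
$$C_{\tilde Q_z}=\begin{pmatrix}ta&tb^{T}\\ tb&B\end{pmatrix}$$
with $a,b,B$ holomorphic. By (5.3) the determinant is $t$ times a unit. So $a$ and $\det B$ are units.

**(5.5) Proposition.** *For $z\notin\mathcal H$ the form $Q_z$ is reciprocal.*

**Proof:** By (5.3) we can define, off $\mathcal H$,
$$K_v=\chi(v)\,K(C_{Q_v}^{-1})\in S_{2,2}(V/\mathbb Cv).$$
This tensor is $\Gamma_5$-equivariant with trivial character, and homogeneous of degree $-2$ in $v$.

We first extend it across $\mathcal H$. By (5.4), the only entry of $C_{\tilde Q_z}^{-1}$ with a pole is the coefficient of $\partial_5^2\otimes\partial_5^2$, and $K$ kills this tensor. Since $C_{Q_z}^{-1}=z_5^{-1}\,g\cdot C_{\tilde Q_z}^{-1}$, the tensor $K_v$ is holomorphic at general points of $\mathcal H$. By Hartogs' theorem it is holomorphic on $V^-$.

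View $K_v$ as a quadratic form on $\bigwedge^2(V/\mathbb Cv)^*$. It is determined by its values on decomposable elements, because their squares span the dual of $S_{2,2}$. For $w_1,w_2,w_3\in V$ put
$$\Psi(v,w_1,w_2,w_3)=K_v\big(\det(v,w_1,w_2,w_3,\cdot,\cdot)\big).$$
This function is invariant under $\Gamma_5\cap SL(V)$. It has degree zero in $v$ and degree two in each $w_i$.

Suppose the $w_i$ are rational and span a positive definite 3-space. As a function of $v$ in their orthogonal complement, $\Psi$ is a holomorphic function on an arithmetic quotient of $\mathbb CH^2$. It is therefore constant. By continuity the same holds for every triple spanning a positive definite 3-space.

Consequently $\gamma\mapsto\Psi(\gamma e_0,\gamma e_1,\gamma e_2,\gamma e_3)$ is a continuous function on $SU(5,1)$ which is invariant on the left under a lattice and on the right under the noncompact subgroup $SU(2,1)$. By Moore's ergodicity theorem [24, Theorem 2.2.6] it is constant. Right translation by $\operatorname{diag}(1,i,1,1,-i,1)$ changes its sign, so it is zero. Every decomposable element is proportional to one obtained from an orthonormal triple in $v^\perp$. Hence $K_v=0$. ∎

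## 6. Degenerations with a triple point

(6.1) Let $F$ be a smooth cubic and $H$ a quartic in $x_1,\dots,x_4$, and put $Q=x_5F+H$. Let $\mathfrak j$ be the Jacobian ideal of $F$. All congruences in this section are modulo $\mathfrak j$. The algebra $A=\mathbb C[x_1,\dots,x_4]/\mathfrak j$ is Gorenstein, with socle in degree 4.

Put $W'=\ker x_5$. Let $B$ be the restriction of the bilinear form $C_Q$ to the hyperplane $WW'\subset S^2W$, as in (5.4). For $\xi\in S^2W'$ and $a\in W'$ we have
$$(\xi+\partial_a\partial_5)Q=(\xi H+\partial_aF)+x_5\,\xi F .$$
So $B$ is nondegenerate exactly when, for each quadric $p$ and linear form $\ell$, there is a unique $\xi=\xi(p,\ell)\in S^2W'$ with $\xi H\equiv p$ and $\xi F=\ell$. We call $H$ *adapted* to $F$ if this holds and, for quadrics $p,p'$ and linear forms $\ell$,

(i) $\xi(p,0)\,p'$ is a linear function of $pp'$;

(ii) $\xi(0,\ell)\,p'$ is a linear function of $\ell p'$.

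These two conditions say that the parts of $K(B^{-1})$ of degrees 0 and 1 in $\partial_5$ vanish.

**(6.2) Lemma.** *$H=\operatorname{Hess}F$ is adapted to $F$.*

**Proof:** Let $(F_{ij})$ be the Hessian matrix and $(F^{ij})$ its adjugate. Since $F$ is cubic,
$$\sum_jF_{ij}(x+y)(x_j-y_j)=2\big(F_i(x)-F_i(y)\big).$$
Thus $H(x+y)$ is, up to a constant, the Bezoutian of the partial derivatives $F_i$. By Scheja–Storch [22], its image in $A\otimes A$ is $\sum a_i\otimes b_i$, where $(a_i)$ and $(b_i)$ are dual bases for the pairing $\rho(ab)$ and $\rho$ is a generator of $A_4^*$.

It follows that the operator $\xi=\rho(p\,\cdot)$ satisfies $\xi F=0$ and $\xi H\equiv p$. Since $\xi\mapsto\xi F$ is onto, $B$ is nondegenerate, and (i) holds. It also follows that the four derivatives $\partial_jH$ are independent in $A$.

Put $\xi_k=\xi(0,x_k)$, so that $\xi_kF_j=\delta_{jk}$. Cramer's rule gives
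$$(x_i-y_i)H(x+y)=2\sum_jF^{ij}(x+y)\big(F_j(x)-F_j(y)\big).$$
Apply $\xi_k$ in the variable $y$ and set $y=0$. We obtain
$$\sum_j\xi_k(x_ix_j)\,\partial_jH\equiv2F^{ik}.$$
The right side is symmetric in $i$ and $k$. So $\xi_k(x_ix_j)$ is totally symmetric, which is (ii). ∎

**(6.3) Lemma.** *If $F$ is general, every quartic adapted to $F$ is $c\operatorname{Hess}F+\ell F$, with $c$ invertible and $\ell$ linear. The same holds for quartics with coefficients in $\mathbb C[\varepsilon]/(\varepsilon^2)$.*

**Proof:** Let $H$ be adapted and put $H_0=\operatorname{Hess}F$. Write $\xi(\cdot,\cdot)$ and $\xi_0(\cdot,\cdot)$ for the corresponding operators. The linear function in (i) vanishes on $\mathfrak j$, so it is an invertible multiple of $\rho$. After scaling $H$ we have $\xi(p,0)=\xi_0(p,0)=\rho(p\,\cdot)$.

The difference $\xi(0,\ell)-\xi_0(0,\ell)$ kills $F$. By (ii), its value on $p'$ is therefore a linear function of the class of $\ell p'$ in $A_3$. So this value is $\rho(m\ell p')$ for some linear form $m$. This means that $\xi_0(0,\ell)=\xi(-m\ell,\ell)$.

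Every second order operator $\eta$ satisfies $\eta(mF)\equiv m\,\eta F$. Hence all the operators $\xi_0(p,\ell)$ send $G=H+mF-H_0$ into $\mathfrak j$. In other words, each $\partial_iG$ is a cubic whose partial derivatives lie in $\mathfrak j$.

A general cubic is determined up to a scalar by its Jacobian ideal [9, §4]. If $F'$ is a cubic with partials in $\mathfrak j$, then $F+tF'$ has Jacobian ideal $\mathfrak j$ for small $t$, so $F'$ is a multiple of $F$. Thus $dG=F\,dm'$ for a linear form $m'$. Then $dF\wedge dm'=0$, whence $m'=0$ and $G=0$. ∎

**(6.4) Proposition.** *Suppose $Q_0=x_5F+H$ lies in $\mathcal Z$, with $F$ general and $B$ nondegenerate. Then $H=c\operatorname{Hess}F+\ell F$ with $c\neq0$, and the Zariski tangent space of $\mathcal Z$ at $Q_0$ has dimension at most 30.*

**Proof:** Let $\mathcal U$ be the open set of all quartics $Q$ for which the restriction $B$ of $C_Q$ to $WW'$ is nondegenerate. For $Q\in\mathcal U$, the orthogonal complement of $WW'$ is spanned by a unique vector $\xi=e^2+\eta$ with $x_5(e)=1$ and $\eta\in S^2W'$. Put $s=C_Q(\xi,\xi)$. Then $e,\eta,s$ are regular on $\mathcal U$. If $s\ne0$ we have
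$$C_Q^{-1}=B^{-1}+s^{-1}\xi\cdot\xi,$$
where the dot is the product in $S^2(S^2W)$. Since $K(e^2\cdot e^2)=0$, reciprocity is expressed by the equations
$$\eta=s\eta',\qquad K\big(B^{-1}+2e^2\cdot\eta'+s\,\eta'\cdot\eta'\big)=0, \tag{6.4.1}$$
with $\eta'\in S^2W'$.

Grade $S_{2,2}W$ by the degree in $e$, using $W=W'\oplus\mathbb Ce$. The map $\eta'\mapsto K(e^2\cdot\eta')$ is an isomorphism onto the part of degree two. So that part of the second equation determines $\eta'$ as a regular function on $\mathcal U$. With this $\eta'$, the equations (6.4.1) define a closed subscheme $\mathcal Z'\subset\mathcal U$ containing $\mathcal Z\cap\mathcal U$.

On the subscheme $s=0$ of $\mathcal Z'$ we have $\eta=0$ and $e^2Q=0$. After the shear carrying $e$ to $\partial_5$, the form $Q$ has the shape $x_5F+H$, and the remaining equations say that $H$ is adapted to $F$. The first assertion now follows from (6.3).

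By (6.3) again, the tangent space of this subscheme at $Q_0$ has dimension at most $4+20+5$, the three terms coming from $e$, $F$ and $H$. Dropping the equation $s=0$ adds at most one. ∎

## 7. Invariants of the degenerate quartics

(7.1) Let $\langle Q_1,\dots,Q_5\rangle$ be the symmetric multilinear invariant of quartics defined by $\langle\ell_1^4,\dots,\ell_5^4\rangle=\det(\ell_1,\dots,\ell_5)^4$. Given $Q$, put $[\mu]=\langle Q,Q,Q,Q,\mu\rangle$. Define an endomorphism $L$ of the space of quadrics, and invariants $J_k$ of degree $5k$, by
$$L(p)=\tfrac12\sum_{i,j}[p\,x_ix_j]\,\partial_i\partial_jQ,\qquad \det(1+TL)=\sum_kJ_k(Q)\,T^k .$$

For an invariant $I$ of degree $5k$, put $I^\flat(F)=I(x_5F+\operatorname{Hess}F)$. Invariance under the diagonal torus shows that $I(x_5F+H)$ has bidegree $(4k,k)$ in $(F,H)$. Hence $I^\flat\in\mathcal I$ has degree $8k$, and
$$I(x_5F+c\operatorname{Hess}F+\ell F)=c^kI^\flat(F). \tag{7.1.1}$$

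**(7.2) Proposition.** *The invariants $J_1^\flat,\dots,J_5^\flat$ generate $\mathcal I$.*

By (2.2) we must show that no $J_k^\flat$ is a polynomial in invariants of lower degree. Suppose $F$ is fixed by a matrix $g$ for which $(\det g)^6$ has order $k$. Then all invariants of degree $8j$ with $0<j<k$ vanish at $F$. So it is enough to find, for each $k\leq5$, such an $F$ with $J_k^\flat(F)\ne0$.

(7.3) We compute modulo 5, using Glynn's congruence [17]:
$$[\mu]\equiv\text{the coefficient of }(x_1\cdots x_5)^4\text{ in }Q^4\mu\pmod 5 .$$
Here is the proof. The part of degree 20 of $\bar{\mathbb F}_5[x]/(x_1^5,\dots,x_5^5)$ is a line, on which $GL_5$ acts by $\det^4$. This proves the multilinear form of the congruence for fourth powers of linear forms, and these span the quartics over $\mathbb Z[1/6]$.

If $Q$ has degree one in some variable, the square of that variable does not occur in the image of $L$. We may then discard this square, and we need only brackets of degree at most two in that variable. Below we list the needed brackets which are nonzero modulo 5, up to the stated symmetries. The identities $[x_i\partial_jQ]=0$ for $i\ne j$, which follow from invariance, provide a check.

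(7.4) **The case $k=1$.** We have $J_1=6[Q]$. By invariance $[x_i\partial_iQ]$ does not depend on $i$, so it equals $\frac45[Q]$. The Fermat cubic gives $Q=x_5\sum_{i\le4} x_i^3+x_1x_2x_3x_4$, and here $[x_5\partial_5Q]\equiv4\cdot24\not\equiv0$.

(7.5) **The cases $k=2,3$.** Take
$$F=uvx+(u+v)y^2+\beta x^2y+\gamma x^3$$
in the variables $(u,v,x,y)$. For $(\beta,\gamma)=(0,1)$ use $g=\operatorname{diag}(-1,-1,1,i)$. For $(\beta,\gamma)=(1,0)$ use $g=\operatorname{diag}(\zeta^{-2},\zeta^{-2},\zeta^4,\zeta)$ with $\zeta$ of order 9.

One has $\operatorname{Hess}F=4(u+v)F-16H$, where
$$H=uvy^2+(u+v)(\beta x^2y+\gamma x^3)-\beta xy^3-3\gamma x^2y^2-\tfrac14\beta^2x^4 .$$
The quartic $Q=wF+H$ is symmetric in $u,v,w$. Its brackets are
$$[y^4]=[u^2x^2]=1,\quad[uvx^2]=2,\quad[uxy^2]=4,\quad[u^2vy]=[uvwy]=2\beta,\quad[u^2v^2]=[u^2vw]=4\gamma .$$
With $s=u+v+w$, the operator $L$ is
$$\begin{aligned}
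x^2&\mapsto 2sx+y^2,& xy&\mapsto sy+2\beta x^2,& y^2&\mapsto\beta xy+3\gamma x^2,\\
ux&\mapsto uv+uw+3\beta xy+3\gamma x^2,& uy&\mapsto4\beta y^2+2\gamma xy,& uv&\mapsto\gamma y^2+3\beta^2x^2 .
\end{aligned}$$
Thus $\operatorname{tr}L=0$, $\operatorname{tr}L^2=4\gamma$ and $\operatorname{tr}L^3=3\beta^2$. So $J_2\equiv3\gamma$ and $J_3\equiv\beta^2$.

(7.6) **The case $k=4$.** Take $F=\frac13a^3+ab^2+bc^2+cd^2$ and $g=\operatorname{diag}(1,\zeta^4,\zeta^2,\zeta^3)$ with $\zeta$ of order 8. Then
$$Q=tF+\tfrac1{16}\operatorname{Hess}F=tF+(a^2-b^2)(bc-d^2)-ac^3 .$$
Its brackets are
$$[a^2c^2]=[c^3t]=[ad^2t]=1,\quad[a^3b]=[abct]=2,\quad[bcd^2]=3,\quad[ab^3]=[b^2c^2]=[b^2t^2]=[d^4]=4 .$$
The operator $L$ is
$$\begin{gathered}
a^2\mapsto ac,\quad ct\mapsto ac,\quad b^2\mapsto ac+2bt,\quad ac\mapsto ab-c^2,\quad bt\mapsto2(ab-c^2),\\
ab\mapsto at-bc-d^2,\quad c^2\mapsto bc-d^2,\quad at\mapsto a^2,\quad bc\mapsto3a^2+3b^2+ct,\quad d^2\mapsto b^2,\\
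ad\mapsto2cd,\quad cd\mapsto2bd,\quad bd\mapsto dt,\quad dt\mapsto ad .
\end{gathered}$$
We find $L^4(ab-c^2)=3(ab-c^2)$ and $L^4(ad)=4ad$, and $L$ is nilpotent modulo these two cycles. So $\det(1+TL)=(1-3T^4)(1-4T^4)$ and $J_4\equiv3$.

(7.7) **The case $k=5$.** Let $\zeta$ have order 5. The cubic $u(xz-y^2)+yz^2-x^3$ in the variables $(x,y,z,u)$ is fixed by $g=\operatorname{diag}(1,\zeta^4,\zeta^3,\zeta^2)$. We first pass to a model with better reduction.

The projective class of a cubic $u(xz-y^2)+c(x,y,z)$ depends only on the projective class of the binary sextic $c(1,X,X^2)$. Here that sextic is $X^5-1$, with a root at infinity. Replace it by $((1+\pi X)^5-1)/\pi^5$, where $\pi=\zeta-1$. This polynomial is integral and reduces to $X^5-X$ modulo $\pi$.

So our cubic has a model reducing to $u(xz-y^2)+y(z^2-x^2)$. Over $\bar{\mathbb F}_5$ this is equivalent to
$$F=u(x^2+y^2+z^2)+xyz .$$
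Since $J_5^\flat$ has 5-integral coefficients, it suffices to show that $J_5^\flat(F)\not\equiv0$.

Now $\operatorname{Hess}F=64H-16uF$, where $H=uxyz+\frac1{16}\big(\sum x^4-2\sum x^2y^2\big)$. The quartic $Q=vF+H$ is symmetric in $u,v$ and in $x,y,z$. Its brackets are
$$[x^4]=1,\qquad[x^2y^2]=[u^2x^2]=[uvx^2]=2,\qquad[uxyz]=[u^2v^2]=4 .$$
The operator $L$ is
$$x^2\mapsto3(y^2+z^2),\quad uv\mapsto uv+3(x^2+y^2+z^2),\quad yz\mapsto2yz,\quad ux\mapsto3(u+v)x+2yz .$$
Its nonzero eigenvalues are 1 and 2, each with multiplicity five. So $\det(1+TL)=(1+T^5)(1+2T^5)$ and $J_5\equiv3$. This completes the proof of (7.2). ∎

## 8. Proof of the main theorem

(8.1) **Restriction to a mirror.** Let $z$ be a general point of $\mathbb CH^4$, and let $F$ be the cubic $Q_z$. It is a general cubic, by (2.6). By (3.3.1), the quartic $\tilde Q_{(z,0)}$ has the shape $x_5F+H$. It lies in $\mathcal Z$ by (5.5), and its form $B$ is nondegenerate by (5.4). So (6.4) gives $H=c\operatorname{Hess}F+\ell F$ with $c\ne0$.

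By (3.5.1) and (7.1.1), every invariant $I$ of degree $5k$ satisfies
$$\hat I(1,z,0)=\phi(z)^k\,\widehat{I^\flat}(1,z), \tag{8.1.1}$$
where $\phi(z)\ne0$ does not depend on $I$. Take $I=J_1$. The forms of weight 6 in $R_4$ make up a line by (4.2), and $J_1^\flat\ne0$. Hence $\phi$ is a nonzero constant, and (8.1.1) holds for all $z$.

(8.2) **The ring of automorphic forms.** By (4.2), (7.2) and (8.1.1), the restrictions of $\hat J_1,\dots,\hat J_5$ generate $R_4$. By (5.2.1) and (5.3), the kernel of restriction is generated by $\widehat{\operatorname{cat}}$. Induction on the weight shows that these six forms generate $R_5$. They are algebraically independent because $R_5$ has dimension six.

In particular $I\mapsto\hat I$ is surjective. So $z\mapsto\tilde Q_z$ defines a closed embedding of $X_5$ in the GIT moduli space of quartic threefolds. The divisor $\operatorname{cat}=0$ pulls back to $\operatorname{Proj}R_4=X_4$. By (8.1.1), the embedding restricts there to the inverse of the period map followed by $F\mapsto x_5F+\operatorname{Hess}F$.

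(8.3) **The component $\mathcal Y$.** Let $\mathcal Y$ be the Zariski closure of the union of the $GL_5$-orbits of the forms $Q_z$ with $z\notin\mathcal H$. It is an irreducible subvariety of $\mathcal Z$. By (8.2) its ring of invariants is $R_5$, and its image in the moduli space is $X_5$. By (2.4) its dimension is $5+25=30$.

By (8.1), $\mathcal Y$ contains $Q_0=x_5F+\operatorname{Hess}F$ for general $F$, and so for all $F$. For general $F$, Proposition 6.4 now shows that $\mathcal Z$ is smooth of dimension 30 at $Q_0$. Therefore $\mathcal Y$ is a component of $\mathcal Z$, and it is the only one through $Q_0$.

Finally, a reciprocal form in $\mathcal Y$ has $\operatorname{cat}\neq0$, so it has the same image in $N$ as some $Q_z$ with $z\notin\mathcal H$. Both forms are stable, so they are projectively equivalent. This proves Theorem 2.7. ∎

## 9. Smooth quartics

We prove Theorem 2.8 by factoring the discriminant. The discriminant of quartic threefolds has degree $5\cdot3^4$. By (3.5) it gives a form $\delta\in R_5$ of weight 486.

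**(9.1) Lemma.** *The form $\delta$ is not zero, and it vanishes to order at least 96 along $\mathcal H$.*

**Proof:** Let $F$ be general, so that its surface is smooth and has no Eckardt point. At a parabolic point the surface is locally a graph $x_1=x_2^2+c(x_2,x_3)+\cdots$ with $c$ cubic. The parabolic curve $F=\operatorname{Hess}F=0$ is singular there only if $x_2^2$ divides $c$. The tangent plane section would then be nonreduced, which is impossible on a smooth cubic surface. So the parabolic curve is smooth.

It follows that the only singularity of $x_5F+\operatorname{Hess}F$ is its ordinary triple point, of Milnor number 16. At a hypersurface with isolated singularities, the multiplicity of the discriminant is the sum of the Milnor numbers [12]. Since $\tilde Q_z$ is holomorphic in $t=z_5^6$, the form $\delta$ vanishes to order at least $6\cdot16$.

By (5.4), the coefficient of $x_5^4$ in $\tilde Q_z$ is $t$ times a unit. So the family obtained by varying $t$ has smooth total space at the triple point. Its fibres for small $t\ne0$ are therefore smooth. ∎

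**(9.2) Lemma.** *The form $\delta$ vanishes to order at least two along $\mathcal H'$.*

**Proof:** We first show that every long root $r$ is equivalent to $e_1-e_2$. The closure of the image of its mirror meets the ample divisor $X_4$ in positive dimension. So we may assume that this mirror meets $e_5^\perp$. Then $r$ and $e_5$ span a definite lattice, and $h(r,e_5)$ is zero or a unit. In the first case $r\in\Lambda_4$, and $\Gamma_4$ is transitive on long roots [2, Theorem 11.13]. In the second case $r$ is a sum of two orthogonal short roots.

The classical identity
$$\sigma(a+t)\sigma(a-t)=\sigma(a)^2\sigma(t)^2\big(\wp(t)-\wp(a)\big)$$
shows that its left side has no term in $t^4$, because $\sigma(t)^2=t^2+O(t^8)$ and $\wp(t)=t^{-2}+O(t^4)$. Hence $Q_z(1,-1,0,0,0)=0$ when $z_1=z_2$.

For such $z$ the form $Q_z$ is also symmetric in $x_1$ and $x_2$, so $(1,-1,0,0,0)$ is a singular point. Thus $\delta$ vanishes on the mirror. The order is even, by invariance under the reflection. ∎

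(9.3) **Proof of Theorem 2.8.** Since $\Lambda_5$ is unimodular, the reflection with eigenvalue $\zeta$ in a primitive vector $r$ preserves it only if $h(r,r)$ divides $1-\zeta$. So the map $V^-\to\Gamma_5\backslash V^-\subset\mathbb C^6$ ramifies only along $\mathcal H$ and $\mathcal H'$, with indices 6 and 2.

The six generators of $R_5$ have total weight 108. Their Jacobian determinant $j$ therefore has weight 114, character $\det^{-1}$, and divisor $5\mathcal H+\mathcal H'$. It follows that $\chi^{86}j^2$ lies in $R_5$, has weight 486, and has divisor $96\mathcal H+2\mathcal H'$.

By (9.1) and (9.2), $\delta$ is a nonzero constant multiple of this form. So the discriminant vanishes exactly over $\mathcal H\cup\mathcal H'$ and its closure, which contains the cusps since it contains $X_4$ and every cusp lies on the closure of a short mirror. (The last point holds because the only definite unimodular $\mathcal E$-lattice of rank four is $\mathcal E^4$ [1].) ∎

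(9.4) **Remark.** The family $\mathcal Y$ contains the Burkhardt quartic. By [2, (11.9)–(11.10)], $\Lambda_4$ has a primitive definite sublattice of rank four without short roots, whose reflections generate the symmetry group $(\mathbb Z/3)^3{:}S_4$ of the Fermat cubic. For general $v$ in its orthogonal complement in $V^-$, we have $\chi_5(v)\neq0$, so $Q_v$ is invariant under this group. Hence $Q_v$ is a combination of $x_5^4$, $x_5\sum x_i^3$ and $x_1x_2x_3x_4$. These $Q_v$ vary in moduli, so all such combinations lie in $\mathcal Y$. Among them is Burkhardt's $x_5^4-x_5\sum x_i^3+3x_1x_2x_3x_4$.

(9.5) **Remark.** The construction breaks down in dimension six. There $\Lambda_6$ is the sum of the Coxeter–Todd lattice and a line spanned by a vector $v$ of norm $-1$. No short mirror passes through $v$. The theta function at $v$ is a product with a factor $\sigma(y)$, so $Q_v=0$.
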